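\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{\Psi}}
\newcommand{\bO}{\mathbf{\Omega}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{METRISABILITY OF PROJECTIVE SURFACES AND THE GAUSS CURVATURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bryant, Dunajski and Eastwood showed that a projective structure on a surface can contain a Levi--Civita connection only if a certain $6$ by $6$ determinant, of order 5 in the connection, vanishes. We give a short proof. The determinant rests on one linear identity, previously found by computing the curvature of a prolonged system. We show that this identity is $K_{xy}=K_{yx}$, where $K$ is the Gauss curvature. We then deduce the sufficient conditions, of order 6 in the generic case and at most 8 in general, and check by hand that the determinant is not identically zero.
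\end{abstract}
\maketitle

\section{Introduction}
Two torsion-free connections on an open set $U\subset\R^2$ have the same unparametrised geodesics exactly when
\begin{equation}\label{equiv}
\hat\Gamma^k_{ij}=\Gamma^k_{ij}+\delta^k_i\omega_j+\delta^k_j\omega_i
\end{equation}
for a one-form $\omega$. A class $[\Gamma]$ of such connections is a \emph{projective structure}. In coordinates $(x^1,x^2)=(x,y)$ it is determined by the equation of its geodesics,
\begin{equation}\label{ode}
y''=A_3(y')^3+A_2(y')^2+A_1y'+A_0,\qquad A_\alpha=A_\alpha(x,y).
\end{equation}
It is \emph{metrisable} if it contains the Levi--Civita connection of a metric of any signature. The problem of recognising this locally from the $A_\alpha$ goes back to R.~Liouville \cite{Liouville}, and was solved by Bryant, Dunajski and Eastwood \cite{BDE}.

Their answer uses a row vector $\bV:U\to\R^6$ and operators $D_i\bZ=\p_i\bZ-\bZ\bO_i$ on row vectors. Both are built from the $A_\alpha$, and are given in (\ref{V}) and (\ref{rules}) below. Let $\M_k$ be the matrix whose rows are the symmetrised derivatives $D_{(i_1}\cdots D_{i_l)}\bV$ with $0\le l\le k$. Then
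\[
\M=\M_2=(\bV,\ D_i\bV,\ D_{(i}D_{j)}\bV)
\]
is a $6$ by $6$ matrix of order five in the $A_\alpha$. Our purpose is to give a simple proof of the main theorem of \cite{BDE}.

\begin{theorem}\label{main}
A metrisable projective structure with coefficients $A_\alpha$ of class $C^5$ satisfies $\det\M=0$.
\end{theorem}

\begin{corollary}
If the solutions of $y''=\Lambda(x,y,y')$ are geodesics of a metric, then the equation has the form {\rm(\ref{ode})} and $\det\M=0$.
\end{corollary}

A metric in $[\Gamma]$ gives a solution of a linear system due to Liouville, and with it a non-zero vector $\bS:U\to\R^6$. The substance of the theorem is the identity $\bV\cdot\bS=0$, since the other five rows of $\M$ come from differentiating it. In \cite[\S3]{BDE} the system is prolonged until it closes, and the identity is obtained by calculating the last compatibility condition. The second proof, in \cite[\S7]{BDE}, starts from the tractor prolongation of Eastwood and Matveev \cite{EM} and calculates its curvature. An exposition of this work is given in \cite{Makhmali}. For a given metric, the corresponding condition on quadratic integrals was computed by Kruglikov \cite{Kruglikov} as a multi-bracket.

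We do none of these calculations. The Liouville tensor $L_k$ of a metric $g$ with Gauss curvature $K$ satisfies $g^{jk}L_k=(K_y,-K_x)$. Therefore
\[
\p_j(g^{jk}L_k)=K_{yx}-K_{xy}=0,
\]
and this equation, rewritten with another connection in the class, \emph{is} $\bV\cdot\bS=0$. The formula for $L_k$ is classical and lies behind Beltrami's theorem (see \cite{Eastwood}), but we have not found this use of it in the literature. The proof occupies Sections \ref{linear} and \ref{gauss}. The entries of the $\bO_i$ are never expanded.

In Section \ref{sufficient} we recover the two sufficiency theorems of \cite{BDE}. Call $\bW\in\R^6$ \emph{non-degenerate} if $W_1W_3-W_2^2\ne0$.

\begin{theorem}\label{generic}
Let $[\Gamma]$ be smooth with $\det\M=0$ near $p$, and let the kernel of $\M(p)$ be spanned by a non-degenerate vector. Then $[\Gamma]$ is metrisable near $p$ if and only if the $10$ by $6$ matrix $\M_3$ has rank five near $p$. For real analytic $[\Gamma]$ this is equivalent to two equations $E_1=E_2=0$ of order six.
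\end{theorem}

\begin{theorem}\label{general}
Let $[\Gamma]$ be smooth and let the $21$ by $6$ matrix $\M_5$ have constant rank near $p$. Then $[\Gamma]$ is metrisable near $p$ if and only if the kernel of $\M_5(p)$ contains a non-degenerate vector.
\end{theorem}

Constancy of the ranks is also a standing assumption in \cite[\S4]{BDE}. Section \ref{example} contains an example with $\det\M\neq0$, and Section \ref{invariance} shows that $\det\M$ is a relative invariant. The Appendix records the coordinate form of $L_k$.

\section{Linear System}\label{linear}
A connection is \emph{special} if it preserves a volume form. Its Ricci tensor $r_{ij}$ is then symmetric, and on a surface the Ricci identity reads
\begin{equation}\label{ricci}
(\nabla_i\nabla_j-\nabla_j\nabla_i)\phi_k=\phi_jr_{ik}-\phi_ir_{jk}.
\end{equation}
Taking the trace of (\ref{equiv}) shows that two special connections in $[\Gamma]$ differ by $\omega=df$, where $e^{3f}$ is the ratio of their volume forms.

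For a symmetric tensor $h_{jk}$ write $(\curl h)_k=\nabla_2h_{1k}-\nabla_1h_{2k}$. Given a special connection and a symmetric tensor $\sigma^{jk}$, put
\begin{gather*}
L=\curl r,\qquad m^k=\tfrac13\nabla_j\sigma^{jk},\qquad
S_i^{jk}=\nabla_i\sigma^{jk}-\delta_i^jm^k-\delta_i^km^j,\\
\Xi=\p_j(\sigma^{jk}L_k)+2m^kL_k .
\end{gather*}

\begin{lemma}\label{change}
Change the connection by $\omega=df$ and set $\hat\sigma=e^{-2f}\sigma$. Then
\[
\hat L=L,\qquad \hat S=e^{-2f}S,\qquad \hat\Xi=e^{-2f}\,\Xi .
\]
\end{lemma}
\begin{proof}[\bf Proof]
Let $f_j=\p_jf$, $C^i_{jk}=\delta^i_jf_k+\delta^i_kf_j$ and $u=e^{-f}$. Then
\[
\hat r_{jk}-r_{jk}=\nabla_iC^i_{jk}-\nabla_jC^i_{ik}+C^i_{il}C^l_{jk}-C^i_{jl}C^l_{ik}
=-\nabla_jf_k+f_jf_k,
\]
that is, $u\hat r=\nabla\nabla u+ur$. By (\ref{ricci}) with $\phi=du$ this gives $\curl(u\hat r)=uL$. On the other hand
\[
\hat\nabla_i\hat r_{jk}-u^{-1}\nabla_i(u\hat r_{jk})=-f_i\hat r_{jk}-f_j\hat r_{ik}-f_k\hat r_{ij}
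\]
is symmetric in $i,j$, so $\hat L=u^{-1}\curl(u\hat r)=L$. Next,
\[
\hat\nabla_i\hat\sigma^{jk}=e^{-2f}\big(\nabla_i\sigma^{jk}+\delta_i^j\sigma^{kl}f_l+\delta_i^k\sigma^{jl}f_l\big),
\]
so that
\begin{equation}\label{mhat}
\hat m^k=e^{-2f}(m^k+\sigma^{jk}f_j)
\end{equation}
and $\hat S=e^{-2f}S$. In $\hat\Xi$ the two terms containing $f_j$ cancel.
\end{proof}

From now on $\nabla$ is the connection in $[\Gamma]$ which preserves $dx\wedge dy$. With $(a_0,a_1,a_2,a_3)=(A_0,\frac13A_1,\frac13A_2,A_3)$, its symbols are
\begin{equation}\label{thomas}
\Pi^2_{11}=-a_0,\quad \Pi^1_{11}=-\Pi^2_{12}=a_1,\quad \Pi^1_{12}=-\Pi^2_{22}=a_2,\quad \Pi^1_{22}=a_3 .
\end{equation}
Write $(\sigma^{11},\sigma^{12},\sigma^{22})=(\psi_3,-\psi_2,\psi_1)$. The equation $S=0$ says that
\[
\nabla_1\sigma^{22}=0,\quad \nabla_2\sigma^{22}=2\nabla_1\sigma^{12},\quad
\nabla_1\sigma^{11}=2\nabla_2\sigma^{12},\quad \nabla_2\sigma^{11}=0.
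\]
In coordinates this is the Liouville system
\begin{equation}\label{system}
\begin{aligned}
\p_x\psi_1&=B_0:=2a_1\psi_1-2a_0\psi_2,\\
\p_y\psi_1+2\p_x\psi_2&=B_1:=4a_2\psi_1-2a_1\psi_2-2a_0\psi_3,\\
\p_x\psi_3+2\p_y\psi_2&=B_2:=2a_3\psi_1+2a_2\psi_2-4a_1\psi_3,\\
\p_y\psi_3&=B_3:=2a_3\psi_2-2a_2\psi_3 .
\end{aligned}
\end{equation}

The system (\ref{system}) and the invariance of $L$ are due to Liouville \cite{Liouville}, and the symbols (\ref{thomas}) to Thomas \cite{Thomas}. The tensor $S$ and its transformation law are as in \cite{EM}, which builds on work of Sinjukov and Mike\v s. Up to normalisation, $\Xi$ is the expression obtained as a curvature in \cite[\S7]{BDE}.

\section{Gauss Curvature and Consistency}\label{gauss}
We first define the objects in Theorem \ref{main}. To functions $\psi=(\psi_1,\psi_2,\psi_3)$ associate
\[
\bS=(\psi_1,\psi_2,\psi_3,\mu,\nu,\rho)^T,\qquad
\mu=2\p_x\psi_2,\quad \nu=2\p_y\psi_2,\quad \rho=2\p_x\p_y\psi_2 .
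\]
Identify a row vector $\bZ$ with the linear form $\bZ\cdot\bS$ in these six symbols. The operators $D_1=D_x$ and $D_2=D_y$ act on such forms by the Leibniz rule. They differentiate the coefficients, and act on the symbols by
\begin{equation}\label{rules}
\begin{aligned}
D_x\psi_1&=B_0, & D_y\psi_1&=B_1-\mu,\\
D_x\psi_2&=\mu/2, & D_y\psi_2&=\nu/2,\\
D_x\psi_3&=B_2-\nu, & D_y\psi_3&=B_3,\\
D_x\mu&=P:=D_xB_1-D_yB_0,\qquad & D_y\mu&=\rho,\\
D_x\nu&=\rho, & D_y\nu&=Q:=D_yB_2-D_xB_3,\\
D_x\rho&=D_yP, & D_y\rho&=D_xQ .
\end{aligned}
\end{equation}
There is no circularity, as the $B_\alpha$ involve only $\psi$, while $P$ and $Q$ do not involve $\rho$. Writing the right hand sides as $-\bO_i\bS$ defines the matrices $\bO_i$, and then $D_i\bZ=\p_i\bZ-\bZ\bO_i$. These are the eliminations made in \cite[\S3]{BDE}, so the $\bO_i$ are the matrices tabulated in the appendix of that paper.

Each rule restates (\ref{system}), the definition of $\bS$, or an equality of mixed partial derivatives. Hence every solution of (\ref{system}) satisfies
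\begin{equation}\label{leibniz}
\p_i\bS+\bO_i\bS=0,\qquad\mbox{and so}\qquad \p_i(\bZ\cdot\bS)=(D_i\bZ)\cdot\bS .
\end{equation}
Finally, with $L_1,L_2$ as above (see also the Appendix), $\bV$ has components
\begin{equation}\label{V}
\begin{aligned}
V_1&=2\p_yL_2+8A_3L_1+4A_2L_2,\\
V_2&=-2\p_yL_1-2\p_xL_2+\tfrac43A_2L_1-\tfrac43A_1L_2,\\
V_3&=2\p_xL_1-4A_1L_1-8A_0L_2,\\
V_4&=-5L_2,\qquad V_5=-5L_1,\qquad V_6=0 .
\end{aligned}
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $g$ be a metric whose Levi--Civita connection $\hat\nabla$ lies in $[\Gamma]$. It differs from $\nabla$ by $df$, where $e^{3f}=|\det g|^{1/2}$. Set $\sigma^{jk}=e^{2f}g^{jk}$. Then $\hat\sigma=g^{-1}$ is parallel for $\hat\nabla$, so $\hat m=0$ and $\hat S=0$. By Lemma \ref{change}, $\psi$ solves (\ref{system}).\footnote{It is enough to assume that $g$ is $C^1$. Indeed, (\ref{system}) says that $\psi_1\dot x^2+2\psi_2\dot x\dot y+\psi_3\dot y^2$ is constant along the geodesics of $\nabla$, whose flow is $C^5$. Near a given point, the geodesics from three fixed nearby points, arriving in distinct directions, determine this quadratic form. So $\psi$, and with it $g$, is $C^5$. This device is taken from \cite{KM}.} Since $\hat r=Kg$, we have
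\[
\hat L_k=K_y\,g_{1k}-K_x\,g_{2k},\qquad
\hat\Xi=\p_j(g^{jk}\hat L_k)=K_{yx}-K_{xy}=0 .
\]
By Lemma \ref{change} again, $\Xi=0$.

We now write this in components. As $\nabla$ preserves $dx\wedge dy$, the divergence in $\Xi$ can be taken with $\nabla$, so
\begin{equation}\label{five}
\Xi=\sigma^{jk}\nabla_jL_k+5m^kL_k .
\end{equation}
The equation $S=0$ gives
\begin{equation}\label{m}
m^1=\nabla_2\sigma^{12}=-\tfrac12\nu+a_3\psi_1-a_1\psi_3,\quad
m^2=\nabla_1\sigma^{12}=-\tfrac12\mu+a_2\psi_1-a_0\psi_3,
\end{equation}
and (\ref{thomas}) gives
\begin{align*}
\sigma^{jk}\nabla_jL_k={}&\psi_1(\p_yL_2-a_3L_1+a_2L_2)+\psi_3(\p_xL_1-a_1L_1+a_0L_2)\\
&-\psi_2(\p_yL_1+\p_xL_2-2a_2L_1+2a_1L_2).
\end{align*}
Comparison with (\ref{V}) shows that $2\Xi=\bV\cdot\bS$. Thus $\bV\cdot\bS=0$. Differentiating twice by (\ref{leibniz}) yields $\M\bS=0$. Since $\sigma$ is invertible, $\bS$ vanishes nowhere, and so $\det\M=0$.
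\end{proof}

\section{Sufficiency conditions}\label{sufficient}
In the rest of the paper $[\Gamma]$ is smooth. For sufficiency we need the curvature of $d+\bO$. We shall deduce it from the identity just proved, by approximating an arbitrary projective structure by metrisable ones.

\begin{lemma}\label{converse}
If $\Delta=\psi_1\psi_3-\psi_2^2\neq0$, then $\psi$ solves {\rm(\ref{system})} for exactly one projective structure, namely that of the metric
\[
g=\Delta^{-2}(\psi_1dx^2+2\psi_2\,dx\,dy+\psi_3dy^2).
\]
\end{lemma}
\begin{proof}[\bf Proof]
Here $\det g=\Delta^{-3}$, so the solution which Section \ref{gauss} attaches to $g$ is $\pm\psi$. Uniqueness holds because the linear map $(a_\alpha)\mapsto(B_\alpha)$ has determinant $16\Delta^2$.
\end{proof}

A function \emph{vanishes to order $k$} at $p$ if its $k$-jet at $p$ is zero. Call $\psi$ an \emph{approximate solution} at $p$ if $S$ vanishes to order two at $p$.

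\begin{lemma}\label{jets}
The map $\psi\mapsto\bS(p)$ identifies the $3$-jets of approximate solutions at $p$ with $\R^6$. The entries of $\M(p)\bS(p)$ are the partial derivatives of $2\Xi$ at $p$ of orders $0$, $1$ and $2$.
\end{lemma}
\begin{proof}[\bf Proof]
By the way (\ref{rules}) was obtained, the first three components of $\p_i\bS+\bO_i\bS$ vanish at $p$ to order two, the next two to order one, and the last to order zero. So for any $\bZ$ with $Z_6=0$ we have, at $p$,
\[
\p_i(\bZ\cdot\bS)=(D_i\bZ)\cdot\bS,\qquad \p_j\p_i(\bZ\cdot\bS)=(D_jD_i\bZ)\cdot\bS .
\]
Taking $\bZ=\bV$ proves the second claim, because $2\Xi-\bV\cdot\bS$ is a linear combination of the components of $S$. Taking $\bZ=D_k\psi_l$, which agrees with $\p_k\psi_l$ to order two, shows that $\bS(p)$ determines the $3$-jet of $\psi$. The jets in question satisfy $24$ linear equations in $30$ unknowns, so every value of $\bS(p)$ occurs.
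\end{proof}

\begin{lemma}\label{curvature}
Every row vector $\bZ$ satisfies $[D_x,D_y]\bZ=-Z_6\bV$.
\end{lemma}
\begin{proof}[\bf Proof]
The commutator is linear over functions, and by (\ref{rules}) it annihilates the first five symbols. On the sixth it gives $-\widetilde\bV$, where
\[
\widetilde\bV=D_y^2(D_xB_1-D_yB_0)-D_x^2(D_yB_2-D_xB_3).
\]
Third derivatives of the $a_\alpha$ arise here only when all three operators fall on the coefficients of the $B_\alpha$. The resulting terms are
\[
2\psi_1\p_y\ell_2-2\psi_2(\p_y\ell_1+\p_x\ell_2)+2\psi_3\p_x\ell_1,
\]
where $\ell_1,\ell_2$ are the linear parts (\ref{ell}) of $L_1,L_2$. The third order terms of $\bV$ are the same. So $\widetilde\bV-\bV$ at $p$ depends only on the $2$-jets of the $a_\alpha$ at $p$.

Take a non-degenerate $\bW\in\R^6$ and an approximate solution $\psi$ with $\bS(p)=\bW$. By Lemma \ref{converse}, $\psi$ is an exact solution for a metrisable structure, with coefficients $a'_\alpha$ say. The map $(a_\alpha)\mapsto(B_\alpha)$ is invertible, so $a'_\alpha$ and $a_\alpha$ have the same $2$-jet at $p$. For the coefficients $a'_\alpha$ we have $\bV\cdot\bS=0$ by Section \ref{gauss}, and $\widetilde\bV\cdot\bS=\rho_{xy}-\rho_{yx}=0$ by (\ref{leibniz}). Hence $(\widetilde\bV-\bV)(p)\cdot\bW=0$ for the coefficients $a_\alpha$ as well. Non-degenerate vectors span $\R^6$, so $\widetilde\bV=\bV$.
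\end{proof}

What remains is the usual rank argument for parallel sections, as in \cite[\S4]{BDE}. Let $R_k$ be the row space of $\M_k$. By Lemma \ref{curvature}, reordering a derivative of $\bV$ of order $l$ changes it by a combination of derivatives of order at most $l-2$. Thus $R_k$ is spanned by all derivatives of $\bV$ of order at most $k$.

\begin{lemma}\label{flat}
Suppose that near $p$ the space $R_k$ has constant dimension and is preserved by $D_x$ and $D_y$. If $\ker\M_k(p)$ contains a non-degenerate vector, then $[\Gamma]$ is metrisable near $p$.
\end{lemma}
\begin{proof}[\bf Proof]
The connection $d+\bO$ is dual to $D$, so it preserves the annihilator $\ker\M_k$ of $R_k$. It is flat on this subbundle, by Lemma \ref{curvature} and because $\bV\in R_k$. So the given vector extends to a parallel section. Its first three components solve (\ref{system}), and Lemma \ref{converse} applies.
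\end{proof}

In both theorems necessity is clear, since the vector $\bS$ of a metric is non-degenerate and lies in the kernel of every $\M_k$.

\begin{proof}[\bf Proof of Theorem \ref{generic}]
The rank of $\M$ is five near $p$. If $\M_3$ also has rank five, then $R_3=R_2$ and Lemma \ref{flat} applies with $k=2$.

Now let $[\Gamma]$ be real analytic. Let $\bW$ be a column of the adjugate of $\M$ with $\bW(p)\ne0$. It spans $\ker\M$ near $p$, so the rank condition says that
\[
T_{ijk}=(D_iD_jD_k\bV)\cdot\bW
\]
vanishes. This expression is symmetric in $i,j,k$, and is of order six in the $A_\alpha$. Up to scale, the rows of $\M$ satisfy exactly one linear relation
\[
q^{ij}D_iD_j\bV+q^iD_i\bV+q\bV=0,\qquad q^{ij}=q^{ji},
\]
and we may take its coefficients to be analytic. We claim that $q^{ij}\not\equiv0$. Otherwise, applying $D_k$ would give a second, independent relation unless $q^i\equiv0$ too, and then $\bV\equiv0$, contradicting the rank of $\M$.

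Apply $D_k$ to the relation and evaluate on $\bW$. This gives
\[
q^{11}T_{11k}+2q^{12}T_{12k}+q^{22}T_{22k}=0,\qquad k=1,2.
\]
Take $(E_1,E_2)=(T_{122},T_{222})$ if $q^{11}\not\equiv0$. Failing that, take $(T_{111},T_{112})$ if $q^{22}\not\equiv0$, and $(T_{111},T_{222})$ in the remaining case. Then $E_1\equiv E_2\equiv0$ forces $T=0$ on a dense set, and so everywhere near $p$.
\end{proof}

As in \cite{BDE}, $E_1$ and $E_2$ are determinants formed from six rows of $\M_3$, and their simultaneous vanishing does not depend on the coordinates.

\begin{proof}[\bf Proof of Theorem \ref{general}]
If $\ker\M_5(p)\neq0$, then $\dim R_5\le5$ near $p$. The dimensions of $R_0\subset\dots\subset R_5$ are locally constant on a dense open set. On each component of that set either $\bV=0$, and then $R_5=0$, or these six dimensions lie between $1$ and $5$. In the latter case $R_k=R_{k+1}$ for some $k\le4$, so $R_k$ is preserved by $D_x,D_y$ and equals $R_5$. Thus $R_5$ is preserved on a dense set. Having constant dimension, it is preserved everywhere near $p$ by continuity. Now apply Lemma \ref{flat}.
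\end{proof}

\section{An Example}\label{example}
The condition $\det\M=0$ is not an identity. Consider
\[
y''=(x^3+x^2y^3)(y')^3+y^3+x^3y^2 .
\]
The coefficients vanish to order two at the origin. The approximate solutions there are therefore those of the flat structure, and their $3$-jets are represented by
\[
\sigma^{jk}=s^{jk}+x^jn^k+x^kn^j+t\,x^jx^k,
\]
with six constants $s^{jk}=s^{kj}$, $n^k$, $t$. Write $O(l)$ for terms of degree at least $l$. Then $m^k=n^k+tx^k+O(3)$, and (\ref{L}) gives
\[
L_1=-6y-2x^3+O(5),\qquad L_2=-6x-2y^3+O(5).
\]
Substitution in (\ref{five}) yields
\[
-\tfrac16\,\Xi=2s^{12}+7n^2x+7n^1y+s^{11}x^2+12t\,xy+s^{22}y^2+O(3).
\]
The $2$-jet of $\Xi$ vanishes only if all six constants do. By Lemma \ref{jets}, $\det\M\ne0$ at the origin, so this structure is not metrisable near it.

\section{Invariance}\label{invariance}
Lemmas \ref{change} and \ref{jets} also recover the fact, proved in \cite[\S7]{BDE}, that
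\[
\det\M\;(dx\wedge dy)^{\otimes14}
\]
is independent of the coordinates. Let $dx\wedge dy=J\,d\bar x\wedge d\bar y$. The connection preserving $d\bar x\wedge d\bar y$ differs from $\nabla$ by $df$ with $e^{-2f}=|J|^{2/3}$. So $\sigma\mapsto|J|^{2/3}\sigma$ identifies the approximate solutions in the two coordinate systems. We compute the determinants of the induced maps on the target and the source of $\M$. Both maps are block triangular.

For a given connection and $\sigma$, the two-form $\Xi\,dx\wedge dy$ does not depend on the coordinates. Hence $\bar\Xi=J|J|^{2/3}\,\Xi$, and the map on partial derivatives of orders $0,1,2$ has determinant
\[
(J|J|^{2/3})^6\cdot J\cdot J^3=J^{14}.
\]
By (\ref{m}), $\bS(p)$ is related to $(\sigma^{jk},m^k,\nabla_km^k)$ at $p$ by a matrix of constant non-zero determinant. By (\ref{mhat}), this triple changes by a matrix of determinant
\[
(|J|^{2/3})^6\cdot J^{-3}\cdot J^{-1}=1 .
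\]
Thus $\det\bar\M=J^{14}\det\M$, as required.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
The Ricci tensor $r_{jk}=\p_i\Pi^i_{jk}-\Pi^i_{jl}\Pi^l_{ik}$ of (\ref{thomas}) is
\begin{align*}
r_{11}&=\p_xa_1-\p_ya_0-2(a_1^2-a_0a_2),\\
r_{12}&=\p_xa_2-\p_ya_1-(a_1a_2-a_0a_3),\\
r_{22}&=\p_xa_3-\p_ya_2-2(a_2^2-a_1a_3),
\end{align*}
and $L=\curl r$ reads
\begin{align*}
L_1&=\p_yr_{11}-\p_xr_{12}-a_2r_{11}+2a_1r_{12}-a_0r_{22},\\
L_2&=\p_yr_{12}-\p_xr_{22}-a_3r_{11}+2a_2r_{12}-a_1r_{22}.
\end{align*}
On substitution the cubic terms cancel, leaving
\begin{equation}\label{L}
\begin{aligned}
L_1&=\ell_1+3\p_y(a_0a_2)-a_3\p_xa_0-2a_0\p_xa_3-6a_1\p_ya_1+3a_1\p_xa_2,\\
L_2&=\ell_2-3\p_x(a_1a_3)+a_0\p_ya_3+2a_3\p_ya_0+6a_2\p_xa_2-3a_2\p_ya_1,
\end{aligned}
\end{equation}
where
\begin{equation}\label{ell}
\ell_1=2\p_x\p_ya_1-\p_x^2a_2-\p_y^2a_0,\qquad
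\ell_2=2\p_x\p_ya_2-\p_y^2a_1-\p_x^2a_3 .
\end{equation}
With $a_1=A_1/3$ and $a_2=A_2/3$ these are Liouville's expressions, in the normalisation of \cite[\S2]{BDE}.

\end{document}
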